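\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}

\title[The Modica-type estimate for fractional Laplacians]
{The Modica-type estimate for fractional Laplacians: Validity on the line and failure in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For layer solutions of $(-\Delta)^s v=f(v)$ in $\R$, Cabr\'e and Sire proved a pointwise Hamiltonian inequality, the nonlocal counterpart of Modica's gradient bound. They left open the case of $\R^n$ with $n\ge2$.

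We show that the inequality holds for every bounded solution when $n=1$, and that this statement does not extend to all dimensions for any $s\in(0,1)$. If $s\ge1/2$, or if $s$ is slightly below $1/2$, it already fails for doubly periodic solutions of the fractional Allen-Cahn equation in the plane. For the remaining fractions it fails in high dimensions, for a smooth double-well potential.
\end{abstract}
\maketitle

\section{Introduction}

We consider bounded solutions of
\begin{equation}\label{problem}
(-\Delta)^s v=f(v)\quad\text{in }\R^n,
\end{equation}
where $s\in(0,1)$ and $f=-G'$. Set $a=1-2s$. By the theorem of Caffarelli and Silvestre \cite{cafS}, $v$ is the trace of a bounded function $u=u(x,y)$, its \emph{extension}, which satisfies
\begin{equation}\label{ext}
\begin{cases}
\operatorname{div}(y^a\nabla u)=0&\text{in }\R^n\times(0,\infty)\\
-d_s\,y^a u_y=f(u)&\text{on }\{y=0\},
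\end{cases}
\end{equation}
with $d_s=2^{2s-1}\Gamma(s)/\Gamma(1-s)$.

When $s=1$ and $G\ge0$, a theorem of Modica \cite{M} gives $\frac12|\nabla v|^2\le G(v)$ for all bounded solutions, in every dimension. For $s<1$ the role of $\frac12|\nabla v|^2$ is played by
\begin{equation*}
Q[v](x,y)=\frac{d_s}{2}\int_0^y t^a\left\{|\nabla_x u|^2-u_y^2\right\}(x,t)\,dt,\qquad 0\le y\le\infty,
\end{equation*}
and the corresponding statement for $G\geq0$ is
\begin{equation}\label{modica}
Q[v](x,y)\le G(v(x))\qquad\text{for all }x\in\R^n,\ y\ge0.
\end{equation}

Inequality \eqref{modica} was discovered by Cabr\'e and Sol\`a-Morales \cite{CSM} for $s=1/2$, $n=1$ and layer solutions, that is, increasing solutions with limits $\pm1$. Cabr\'e and Sire \cite[Theorem 2.3]{CS1} extended it to all $s\in(0,1)$. (They write $1+a$ in place of $d_s$, which only multiplies $f$ by a constant.) They deduced from it necessary conditions on $G$ for the existence of a layer, and they pointed out that the case $n\ge2$ was open. Later, Du and Gui \cite[Theorem 4.2]{DG} treated even periodic solutions in $\R$ which are monotone in a half period, and Fazly \cite{F} considered operators of mixed order, again in $\R$.

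In the plane, layer solutions are one-dimensional \cite{CS2,SV}. The question there is therefore about general bounded solutions, as in Modica's theorem. To our knowledge, it had not been decided for any $n\ge2$ and any $s$. Here we remove all monotonicity assumptions when $n=1$, and we answer the higher dimensional question in the negative.

\subsection{Formal mechanism}
The following discussion is only a motivation. Suppose that $v$ is close to a nondegenerate zero of $G$ in a ball of large radius $\rho$. At its center, $G(v)$ is of order $\rho^{-4s}$, while $Q[v]$ is of order $\rho^{-2s}$. Thus \eqref{modica} forces $Q\le0$ in the pure phases of any blow-down of solutions.

Now let $p$ be the extension of the Dirac mass on $\R$. The function $p(x_2,y)$ describes a thin strip in the plane, and it has $Q(x,\infty)=0$ for $x_2\neq0$. If the thickness of the strip varies linearly, the extension becomes $x_1p(x_2,y)$. The only new term in $Q$ then comes from $u_{x_1}^2$, and it is positive. We thus look for solutions whose interfaces cross at a small angle. We obtain them, or else a corner which serves equally well, when $s\ge1/2$.

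For small $s$ we use a different effect. When $z\in\R^N$ and $N$ is large, $-|z|^2/(2N)$ behaves like a time variable. A phase created a short time ago produces an extension with Gaussian decay in $x$, and for such a function the horizontal derivative dominates the vertical one.

\subsection{Outline of the article}
The results are stated in section~2, and section~3 collects some tools. Section~4 deals with dimension one. The planar solutions are constructed in section~5 and the high dimensional ones in section~6. The proofs of the theorems are completed in section~7.

\section{Main results: the estimate for bounded solutions and counterexamples}

We always assume that $f$ is locally $C^{1,\gamma}$ for some $\gamma>\max(0,1-2s)$, and we abbreviate
$$Q[v](x)=Q[v](x,\infty).$$
Our first result requires no monotonicity, symmetry, or limits at infinity.

\begin{theorem}\label{thm1}
Let $s\in(0,1)$, $n=1$, and let $v$ be a bounded nonconstant solution of \eqref{problem}. Then
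\begin{equation}\label{oned}
Q[v](x,y)\le G(v(x))-\inf_{\R}G(v)
\end{equation}
for all $x\in\R$ and $0\le y\le\infty$. The inequality is strict if $0<y<\infty$, and also if $y=0$ and $v'(x)\ne0$.
\end{theorem}

For a layer, the Hamiltonian identity of \cite{CS1} gives $G(1)=G(-1)$, and Theorem~\ref{thm1} reduces to the estimate of \cite{CS1}.

The next theorem is our main result. It applies to the Allen-Cahn nonlinearity $v-v^3$ and to the Peierls-Nabarro nonlinearity $\sin(\pi v)$.

\begin{theorem}\label{thm2}
Let $f\in C^2(\R)$ be odd, with
\begin{equation}\label{bistable}
f>0\ \text{ in }(0,1),\qquad f(1)=0,\qquad f'(0)>0>f'(1),
\end{equation}
and let $G(v)=\int_v^1f$. For every $\Lambda\ge1$ there exists $s_*=s_*(f,\Lambda)<1/2$ with the following property.

For all $s\in(s_*,1)$ and $n\ge2$, there are a solution $v:\R^n\to[-1,1]$ of \eqref{problem} and a point $x_0$ such that
\begin{equation}\label{fail}
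Q[v](x_0,y)>\Lambda\, G(v(x_0))\qquad\text{for $y=\infty$ and for all large $y$.}
\end{equation}
The solution depends only on $(x_1,x_2)$ and is periodic in both variables.
\end{theorem}

The other fractions are covered in high dimensions.

\begin{theorem}\label{thm3}
Let $s\in(0,1/2]$. There exists a smooth potential $G\ge0$, with $G(\pm1)=0$ and exactly three critical points, all nondegenerate, for which the following holds.

For every $\Lambda\ge1$ and every $n\ge n_0(s,\Lambda)$, there are a solution $v:\R^n\to[-1,1]$ of \eqref{problem} and a point $x_0$ satisfying \eqref{fail}.
\end{theorem}

\begin{coro}
Consider the statement that \eqref{modica} holds for all smooth $G\geq0$ and all bounded solutions in $\R^n$. There exists $s_*<1/2$ such that, for $s\in(s_*,1)$, this statement is true if and only if $n=1$. For every $s\in(0,1)$, it is true if $n=1$ and false if $n$ is large.
\end{coro}

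\begin{rema}
{\rm Two cases are not decided here. The first is $s\le s_*$ with $2\le n<n_0$. The second is the validity of \eqref{modica} within the class of layer solutions, in those dimensions where layers may fail to be one-dimensional. Our counterexamples do not address that class.}
\end{rema}

\section{Preliminary results on the extension and the resolvent}

\subsection{The extension}
The extension of any bounded function $v$ is $u(\cdot,y)=P_s(\cdot,y)*v$, where $P_s=p_{n,s}\,y^{2s}(|x|^2+y^2)^{-(n+2s)/2}$. Since $|\nabla P_s|\le(n+4)P_s/y$, for every constant $c$ we have
\begin{equation}\label{grad}
|\nabla u(x,y)|\le\frac{n+4}{y}\int_{\R^n}P_s(x-\overline x,y)\,|v(\overline x)-c|\,d\overline x.
\end{equation}
A form of $u$ which is independent of the dimension is (see \cite{ST})
\begin{equation}\label{heat}
u(\cdot,y)=\int_0^\infty e^{\tau\Delta}v\ \pi_s(\tau,y)\,d\tau,\qquad
\pi_s(\tau,y)=\frac{y^{2s}e^{-y^2/(4\tau)}}{4^s\Gamma(s)\,\tau^{1+s}}.
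\end{equation}
The quantity $Q$ is quadratic in $v$, is unchanged by adding constants, and scales as
\begin{equation}\label{scale}
Q[v(\rho\,\cdot)](x)=\rho^{2s}Q[v](\rho x).
\end{equation}

If $v$ is a bounded solution of \eqref{problem}, then $v\in C^{2,\beta}(\R^n)$ for some $\beta>0$ and
\begin{equation}\label{dual}
-d_s\,y^au_y=P_{1-s}(\cdot,y)*f(v);
\end{equation}
see \cite[Lemma 4.4, Propositions 3.6 and 4.6]{CS1}. Hence $\nabla_xu$, $D^2_xu$, $y^au_y$ and $y^a\nabla_xu_y$ are bounded and continuous up to $\{y=0\}$. Together with \eqref{grad}, applied to $v$ and to $\nabla v$, this justifies the differentiations under the integral sign made below.

\subsection{The resolvent}
By Bernstein's theorem, there is a probability measure $\mu$ on $(0,\infty)$ with
$$\hat\mu(\lambda):=\int e^{-\lambda\tau}\,d\mu(\tau)=\frac1{1+\lambda^s}\qquad\text{for }\lambda\geq0.$$
By Karamata's Tauberian theorem,
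\begin{equation}\label{tail}
\mu((t,\infty))\sim t^{-s}/\Gamma(1-s)\qquad\text{as }t\to\infty;
\end{equation}
see \cite[Chapter XIII]{Fe} for both results. On bounded functions,
\begin{equation}\label{resolvent}
\cR_\eps:=\big(1+\eps(-\Delta)^s\big)^{-1}=\int e^{\eps^{1/s}\tau\Delta}\,d\mu(\tau).
\end{equation}
Thus $\eps(-\Delta)^sv=f(v)$ is equivalent to $v=\cR_\eps h(v)$, where
$$h(v)=v+f(v).$$

\subsection{Convergence in a pure phase}
In the next two lemmas $s_k\to s\in(0,1)$, and the extension $u_k$ of $v_k$, the exponent $a$, and $Q[v_k]$ correspond to the fraction $s_k$.

\begin{lem}\label{cont}
Let $v_k$ be uniformly bounded and converge to $v$ a.e.\ in $\R^n$. Assume that $v_k$ is bounded in $C^\alpha_{\rm loc}(B)$ for some ball $B$ and some $\alpha>s$. Then $Q[v_k]\to Q[v]$ pointwise in $B$, and $\int_0^\infty y^a|\nabla u_k|^2dy$ is locally bounded in $B$, uniformly for large $k$.
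\end{lem}

\begin{proof}
We may assume $\alpha<\min(1,2s)$. By \eqref{grad} with $c=v_k(x)$, we have $|\nabla u_k|\le C\min(y^{\alpha-1},y^{-1})$ for $x$ in a compact subset of $B$. Since $\nabla u_k\to\nabla u$ for $y>0$, we conclude by dominated convergence.
\end{proof}

\begin{lem}\label{phase}
Let $f$ be as in Theorem~\ref{thm2} and $\eps_k\downarrow0$. Let $|v_k|\le1$ solve $\eps_k(-\Delta)^{s_k}v_k=f(v_k)$ in $\R^2$, and assume that $v_k\to1$ uniformly in a ball $B$. Then $G(v_k)\le C\eps_k^2$ on compact subsets of $B$, and $v_k$ is bounded in $C^\alpha_{\rm loc}(B)$ for some $\alpha>s$. The same holds if $v_k\to-1$.
\end{lem}

\begin{proof}
For large $k$, $w=1-v_k$ satisfies $\eps_k(-\Delta)^{s_k}w+cw\le0$ in $B$, with $c>0$. Given a ball $B'\Subset B$, let $\zeta\ge0$ be smooth, with $\zeta=0$ in $B'$ and $\zeta=2$ outside $B$. If $w-\zeta$ is positive somewhere, it attains its maximum in $B$. At that point $(-\Delta)^{s_k}w\ge(-\Delta)^{s_k}\zeta\ge-C$, so $w\le C\eps_k$ there. Hence $w\le C\eps_k$ in $B'$.

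It follows that $G(v_k)\le C\eps_k^2$ and $|(-\Delta)^{s_k}v_k|\le C$ in $B'$. We now use the interior estimate
$$\|v\|_{C^\alpha(B_{1/2})}\le C\left(\|v\|_{L^\infty(\R^2)}+\|(-\Delta)^sv\|_{L^\infty(B_1)}\right),\quad \alpha<\min(1,2s);$$
see \cite[Proposition 2.3]{RS}. Its constant is locally uniform in $s$, as one sees by subtracting a Riesz potential and using the explicit Poisson kernel of the ball.
\end{proof}

\section{The Hamiltonian estimate in dimension one}

Let $v$ be a bounded solution in $\R$. As in \cite{CSM,CS1}, we consider the bounded continuous function
$$\mathcal P(x,y)=G(v(x))-\inf_\R G(v)-Q[v](x,y).$$
The equation for $\mathcal P$ used in \cite{CS1} involves a division by $u_x$. The following form avoids it.

\begin{lem}\label{Pfun}
In $\{y>0\}$ we have $|\nabla\mathcal P|=\frac{d_s}2y^a|\nabla u|^2$ and
\begin{equation}\label{Peq}
\Delta\mathcal P+\frac ay\,|\nabla\mathcal P|=0.
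\end{equation}
Moreover, $\mathcal P\ge0$.
\end{lem}

\begin{proof}
By \eqref{ext}, $\frac12\partial_x\{y^a(u_x^2-u_y^2)\}=-\partial_y(y^au_xu_y)$. Using also the boundary condition, we get
$$\mathcal P_x=d_s\,y^au_xu_y,\qquad \mathcal P_y=\frac{d_s}2\,y^a(u_y^2-u_x^2).$$
This gives the value of $|\nabla\mathcal P|$, and also
$$\Delta\mathcal P=d_sy^au_y\Delta u+\frac ay\mathcal P_y=-\frac{a\,d_s}{2}\,y^{a-1}|\nabla u|^2,$$
which is \eqref{Peq}.

Suppose that $\inf(\mathcal P+\eps y^{1-s})<0$ for some $\eps>0$. For small $\delta>0$, the function $\mathcal P+\eps y^{1-s}+\delta\sqrt{1+x^2}$ attains a negative minimum, which stays away from $0$ as $\delta\to0$. Since $\mathcal P\ge-C\min(1,y^{1+a})$, the $y$-coordinate of the minimum point stays in a compact subset of $(0,\infty)$. At that point,
$$|\nabla\mathcal P|=\eps(1-s)y^{-s}+O(\delta),\qquad\Delta\mathcal P\ge\eps s(1-s)y^{-1-s}-\delta.$$
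Then \eqref{Peq} yields $\eps(1-s)^2y^{-1-s}\le O(\delta)$, which is false for small $\delta$. Letting $\eps\to0$, we obtain $\mathcal P\geq0$.
\end{proof}

\section{Doubly periodic solutions in the plane}

\subsection{The Hamiltonian of a wedge}
We start with two sets for which $Q$ is positive somewhere. Here $n=2$ and $s\in(0,1)$ is arbitrary.

\begin{lem}\label{wedge}
Let $E=\{|x_2|<x_1\tan\alpha\}$, with $0<\alpha<\pi/2$. Then $Q[\chi_E]>0$ at the point $(-1,0)$.
\end{lem}

\begin{proof}
At $x=(-1,0)$ we have $u_{x_2}=0$ by symmetry, and $u_y=u_{x_1}/y$ since $u$ is homogeneous of degree $0$. By the divergence theorem,
$$u_{x_1}=c\,y^{2s}\int_0^\infty\frac{dr}{(1+y^2+2r\cos\alpha+r^2)^{1+s}}=\frac{c\,y^{2s}A(y)}{(1+y^2)^{s+1/2}},$$
where $c>0$ and
$$A(y)=\int_0^\infty\Big(1+\frac{2r\cos\alpha}{\sqrt{1+y^2}}+r^2\Big)^{-1-s}dr.$$
The function $A$ is positive, bounded, and strictly increasing. Hence $Q[\chi_E]$ at $(-1,0)$ is a positive multiple of
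\[
\int_0^\infty\frac{y^{2s-1}(y^2-1)}{(1+y^2)^{2s+1}}A^2\,dy=\frac1{2s}\int_0^\infty\Big(\frac y{1+y^2}\Big)^{2s}(A^2)'\,dy>0.\qedhere
\]
\end{proof}

\begin{lem}\label{double}
Let $E_\ell=\{|x_2|<\ell|x_1|\}$. There exists $\ell_0=\ell_0(s)\in(0,1)$ such that $Q[\chi_{E_{\ell_0}}]>0$ at some point outside $\overline{E_{\ell_0}}$.
\end{lem}

\begin{proof}
Fix $x=(1,\delta)$ with $0<\delta<1$, and let $u_\ell$ be the extension of $\chi_{E_\ell}$. As $\ell\to0$, the function $u_\ell/(2\ell)$ converges in $\{y>0\}$, together with its gradient, to
$$U(x,y)=\int_\R|r|\,P_s(x_1-r,x_2,y)\,dr.$$
For small $\ell$ we have $|x-\overline x|\ge c(1+|\overline x|)$ for $\overline x\in E_\ell$. Thus \eqref{grad} gives $|\nabla u_\ell(x,y)|\le C\ell\,y^{2s-1}(1+y)^{-2s}$, with $C$ depending on $\delta$. By dominated convergence, it suffices to find $\delta$ such that
$$I(\delta):=\int_0^\infty y^a\left\{|\nabla_xU|^2-U_y^2\right\}(1,\delta,y)\,dy>0.$$

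Writing $|r|=r+2r^-$, we have $U=x_1p(x_2,y)+Z$. Here $p$ is the one-dimensional Poisson kernel and $Z=2\int_0^\infty rP_s(x_1+r,x_2,y)\,dr$. For $x_1=1$ and $|x_2|\le1$,
\begin{equation}\label{Zbound}
|\nabla_xZ|+|D_x^2Z|\le\frac{Cy^{2s}}{(1+y)^{1+2s}},\qquad|Z_y|\le\frac{Cy^{2s-1}}{(1+y)^{2s}}.
\end{equation}

The integral $\int_0^\infty y^a(p_{x_2}^2-p_y^2)\,dy$ vanishes for $x_2>0$. Indeed, its derivative is $-2[y^ap_{x_2}p_y]_{y=0}^{y=\infty}=0$, and it is homogeneous of negative degree. Therefore the terms of $I(\delta)$ which are quadratic in $p$ add up to
$$\int_0^\infty y^ap^2(\delta,y)\,dy=c\,\delta^{-2s},\qquad c>0.$$
The terms which are quadratic in $Z$ are bounded, by \eqref{Zbound}. After an integration by parts, using $(y^aZ_y)_y=-y^a\Delta_xZ$, the mixed terms become
$$2\int_0^\infty y^a\left\{pZ_{x_1}+p_{x_2}Z_{x_2}-p\,\Delta_xZ\right\}dy.$$
We have $p\le C/y$ and $|p_{x_2}|\le Cp/\delta$. Since $Z$ is even in $x_2$, also $|Z_{x_2}|\le\delta\sup_{|x_2|\leq1}|Z_{x_2x_2}|$. Hence the mixed terms are bounded by $C\int_0^\infty(1+y)^{-1-2s}dy$. We conclude that $I(\delta)=c\,\delta^{-2s}+O(1)$ as $\delta\to0$.
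\end{proof}

\subsection{Existence of solutions}
In the rest of this section $f$ is as in Theorem~\ref{thm2}. Multiplying $f$ by a positive constant amounts to a dilation of $x$, and by \eqref{scale} it does not affect \eqref{fail}. We may thus assume $|f'|\le1/2$ in $[-1,1]$. We keep $h(v)=v+f(v)$ in $[-1,1]$ and redefine $h(v)=\pm1$ for $\pm v\ge1$. We fix $c_0>0$ and $r\in(0,1)$ with $f'\ge c_0$ in $[-r,r]$.

For the Laplacian, solutions with four ends and arbitrary angle were obtained in \cite{KLP} by continuation from the saddle solution. In a similar spirit, we deform a square period cell into a thin rectangle.

Let $\cC$ be the closed convex cone, with the supremum norm, of continuous functions $\phi$ on $\R^2$ such that:
\begin{itemize}
\item $\phi$ is even and $2$-periodic in each variable;
\item $\phi(1-x_1,1-x_2)=-\phi(x_1,x_2)$;
\item in $[0,1]^2$, $\phi$ is nondecreasing in $x_1$ and nonincreasing in $x_2$.
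\end{itemize}
For $\phi\in\cC$, let
$$m_1(\phi)=-\int_{[0,1]^2}\phi\cos(\pi x_1)\,dx,\qquad m_2(\phi)=\int_{[0,1]^2}\phi\cos(\pi x_2)\,dx.$$
Then $m_j(\phi)\ge0$, with equality if and only if $\phi$ does not depend on $x_j$. Hence the \emph{tilt}
$$\theta(\phi)=\frac{m_1(\phi)-m_2(\phi)}{m_1(\phi)+m_2(\phi)}\in[-1,1]$$
is well defined and continuous in $\cC\setminus\{0\}$.

\begin{propo}\label{exist}
Let $s,\ell_0\in(0,1)$ and $0<\eps<c_0\ell_0^2/\pi^2$. There exist $\ell\in[\ell_0,1]$ and $\phi\in\cC\setminus\{0\}$, with $|\phi|\le1$, such that $v(x)=\phi(x_1,x_2/\ell)$ solves $\eps(-\Delta)^sv=f(v)$ and
\begin{equation}\label{alt}
\text{either}\quad|\theta(\phi)|=\tfrac12,\qquad\text{or}\quad|\theta(\phi)|<\tfrac12\ \text{ and }\ \ell=\ell_0.
\end{equation}
\end{propo}

\begin{proof}
By \eqref{resolvent}, we look for fixed points of
$$\cT_\ell\phi=\int\exp\left\{\eps^{1/s}\tau(\partial_{11}+\ell^{-2}\partial_{22})\right\}h(\phi)\,d\mu(\tau).$$
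The function $h$ is odd and nondecreasing, so it preserves $\cC$. The heat semigroup also preserves $\cC$. Indeed, $\partial_j\phi$ is odd and $2$-periodic in $x_j$, and on such functions the semigroup acts as the Dirichlet heat semigroup of the strip $\{0<x_j<1\}$. Since $\mu$ has no mass at $0$, the map $(\ell,\phi)\mapsto\cT_\ell\phi$ is continuous and compact from $[\ell_0,1]\times\cC$ to $\cC$.

We use the fixed point index $i$ relative to $\cC$; see \cite[\S\S11--12]{A}. Since $\|\cT_\ell\phi\|\le1$, we have $i(\cT_\ell,\{\|\phi\|<2\})=1$.

Next, suppose that $\|\phi\|=r$ and $\phi-\cT_\ell\phi\in\cC$. Since $h(\phi)-(1+c_0)\phi\in\cC$, we get
$$m_j(\phi)\ge m_j(\cT_\ell\phi)\ge\frac{m_j(h(\phi))}{1+\eps\pi^2/\ell_0^2}\ge\frac{1+c_0}{1+\eps\pi^2/\ell_0^2}\,m_j(\phi)$$
for $j=1,2$. This forces $\phi=0$, a contradiction. Thus, given $\phi_0\in\cC\setminus\{0\}$, the equation $\phi=\cT_\ell\phi+t\phi_0$ has no solution with $\|\phi\|=r$ and $t\ge0$. It follows that $i(\cT_\ell,\{\|\phi\|<r\})=0$. Hence the index in $\mathcal U=\{r<\|\phi\|<2\}$ equals $1$.

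Assume that for no $\ell\in[\ell_0,1]$ is there a fixed point in $\mathcal U$ with $|\theta|=1/2$. Let $\mathcal U_0=\mathcal U\cap\{|\theta|<1/2\}$ and $\mathcal U_\pm=\mathcal U\cap\{\pm\theta>1/2\}$. The linear isometry $\phi(x_1,x_2)\mapsto-\phi(x_2,x_1)$ preserves $\cC$, commutes with $\cT_1$, and exchanges $\mathcal U_+$ and $\mathcal U_-$. By homotopy invariance and additivity,
$$i(\cT_{\ell_0},\mathcal U_0)=i(\cT_1,\mathcal U_0)=1-2\,i(\cT_1,\mathcal U_+).$$
This number is odd, and so $\cT_{\ell_0}$ has a fixed point in $\mathcal U_0$.
\end{proof}

\subsection{The singular limit}
We now show that the limiting interface is straight when $s\ge1/2$. We use that a planar stress-energy tensor is given by the Hessian of a scalar function. For local systems this was exploited by Smyrnelis \cite{S}; see also Bethuel \cite{B} for the use of that tensor in planar singular limits.

\begin{propo}\label{limit}
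Let $s_k\to s\in[1/2,1)$, $\eps_k\downarrow0$, and $\ell_0\in(0,1)$. Let $\ell_k$, $\phi_k$, $v_k$ be given by Proposition~\ref{exist}. Along a subsequence, $\ell_k\to\ell$ and $v_k\to v$ a.e.\ in $\R^2$, where
$$v(x)=\operatorname{sign}\left\{\sigma\left(x_1-\tfrac12\right)-\left(x_2-\tfrac\ell2\right)\right\}\quad\text{in }R=(0,1)\times(0,\ell)$$
for some $\sigma\in(0,\infty)$. If $\sigma=\ell$, then $\ell=\ell_0$. Almost every point of $\R^2$ has a neighborhood in which $v_k$ converges uniformly to $1$ or to $-1$.
\end{propo}

\begin{proof}
\emph{Step 1: two phases.} By monotonicity, $v_k$ is bounded in $BV_{\rm loc}$, and a subsequence converges a.e.\ to some $v$. Testing the equation gives $f(v)=0$, so $v\in\{-1,0,1\}$ a.e. Let $\Omega^-$, $\Omega^0$, $\Omega^+$ be the open sets of points near which $v_k$ converges uniformly to $-1$, $0$, $1$, respectively. A function which is monotone in each variable is continuous a.e., so $v$ is constant near almost every point. Near such a point of $R$, $v_k$ lies between its values at two fixed points where it converges to that constant. Hence $\Omega^-\cup\Omega^0\cup\Omega^+$ has full measure.

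Suppose that there is a disc $D\Subset\Omega^0\cap R$. Let $\zeta>0$ be its first Dirichlet eigenfunction and $\lambda_D$ the eigenvalue. The function $\psi=\partial_1v_k$ is nonnegative in $\Sigma=\{0<x_1<1\}$, and $\psi\not\equiv0$ because $\theta(\phi_k)>-1$. It satisfies $\psi=\cR_{\eps_k}\{(1+f'(v_k))\psi\}$, in which the heat semigroup acts as the Dirichlet semigroup of $\Sigma$. The kernel of the latter is positive and dominates that of $D$. Therefore $\psi>0$ in $\Sigma$ and, for large $k$,
$$\int_D\zeta\psi\ge\frac{1+c_0}{1+\eps_k\lambda_D^{s_k}}\int_D\zeta\psi.$$
This is impossible, and so $v=\pm1$ a.e.

The sets $\Omega^\pm\cap R$ are exchanged by the reflection through the center of $R$, so both are nonempty. If $x\in\Omega^+\cap R$, monotonicity and evenness give $[x_1,2-x_1]\times[-x_2,x_2]\subset\Omega^+$. Thus $\Omega^+\cap R$ lies in a single component of $\Omega^+$, which contains the corner $(1,0)$. In the same way, $\Omega^-\cap R$ lies in a single component of $\Omega^-$, which contains $(0,\ell)$.

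\emph{Step 2: the stress-energy tensor.} Omitting the index $k$ on the right, define for $i,j\in\{1,2\}$
$$S^k_{ij}(x)=d_s\int_0^\infty y^a\left\{\tfrac12|\nabla u|^2\delta_{ij}-u_{x_i}u_{x_j}\right\}dy+\frac{G(u(x,0))}{\eps}\,\delta_{ij}.$$
By the extension problem,
$$\sum_i\partial_iS^k_{ij}=d_s\big[y^au_yu_{x_j}\big]_{y=0}^{y=\infty}-\eps^{-1}f(u)u_{x_j}\big|_{y=0}=0.$$
Hence there is a function $\Phi_k$ on $\R^2$ with
$$\partial_{11}\Phi_k=S^k_{22},\qquad\partial_{22}\Phi_k=S^k_{11},\qquad\partial_{12}\Phi_k=-S^k_{12}.$$
Let $R_k=(0,1)\times(0,\ell_k)$ and
$$e_k=\int_{R_k}\Delta\Phi_k=d_s\int_{R_k}\int_0^\infty y^au_y^2+\frac2\eps\int_{R_k}G(u(\cdot,0)).$$

The extension of $e^{i\xi\cdot x}$ has the form $e^{i\xi\cdot x}\vartheta_s(|\xi|y)$. Expanding $v_k$ in Fourier series, we see that both $\int_{R_k}\int y^au_y^2$ and $\int_{R_k}\int y^a|\nabla_xu|^2$ are comparable to $\sum_\xi|\xi|^{2s_k}|\hat v_k(\xi)|^2$, uniformly in $k$. In particular,
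\begin{equation}\label{hess}
\int_{R_k}|D^2\Phi_k|\le Ce_k.
\end{equation}

Moreover, $e_k\to\infty$. Otherwise, Fatou's lemma and $s\ge1/2$ would show that $v$ belongs to $H^{1/2}$ of its period torus. Then $2\|v(\cdot+z)-v\|_{L^1}=\|v(\cdot+z)-v\|_{L^2}^2=o(|z|)$ as $z\to0$, and $v$ would be constant.

By evenness, $S^k_{12}=0$ on $\partial R_k$. Thus $\partial_1\Phi_k$ is constant on each vertical side of $R_k$, and $\partial_2\Phi_k$ is constant on each horizontal side. The divergence theorem gives
\begin{equation}\label{flux}
e_k=(\ell_k,-1)\cdot\left\{\nabla\Phi_k(1,0)-\nabla\Phi_k(0,\ell_k)\right\}.
\end{equation}

\emph{Step 3: the interface is straight.} By \eqref{hess} and the symmetries, after subtracting affine functions, a subsequence of $\Phi_k/e_k$ converges in $W^{1,1}_{\rm loc}(\R^2)$ to a function $\Phi$. By Lemmas~\ref{cont} and \ref{phase}, $S^k$ is locally bounded in $\Omega^\pm$, uniformly in $k$. Hence $D^2\Phi_k/e_k\to0$ and $\nabla\Phi_k/e_k\to\nabla\Phi$ locally uniformly there. In the two components found in Step~1, $\Phi$ therefore agrees with affine functions $\Phi^+$ and $\Phi^-$. By \eqref{flux},
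$$(\ell,-1)\cdot\nabla(\Phi^+-\Phi^-)=1,$$
so $\{\Phi^+=\Phi^-\}$ is a line.

Now $\Phi-\Phi^-=(\Phi^+-\Phi^-)\chi_{\Omega^+}$ a.e.\ in $R$. Thus, in $R$ minus that line, $\chi_{\Omega^+}$ belongs to $W^{1,1}_{\rm loc}$, and so it is constant on each side. The line therefore separates the two phases. By antisymmetry it passes through the center of $R$, and by monotonicity it has slope $\sigma\in[0,\infty]$.

Finally, $\theta(\phi_k)$ converges to the tilt of $v(x_1,\ell x_2)$. This equals $-1$ if $\sigma=0$, $1$ if $\sigma=\infty$, and $0$ if $\sigma=\ell$. The remaining statements follow from \eqref{alt}.
\end{proof}

\section{The limit $n\to\infty$ and a nonlocal parabolic equation}

Perelman \cite[\S6]{P} viewed parabolic equations as limits of elliptic ones in high dimensions. This idea was developed by Davey \cite{D} and, for fractional operators, by Davey and Smit Vega Garcia \cite{DS}. Here we need to lift a parabolic solution to \emph{exact} entire solutions of the nonlinear equation \eqref{problem}.

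In this section $s\in(0,1/2]$, and $\eta\in(0,1/2)$ will be chosen in Lemma~\ref{positive}. We fix a smooth $f$ with $|f'|\le1$ such that
$$f<0\ \text{ in }(-\eta,0),\qquad f>0\ \text{ in }(0,1),\qquad\int_{-\eta}^1f=0,$$
and, for some $\delta>0$,
$$f(v)=\begin{cases}-\eta-v&\text{if }v\le-\eta+\delta\\ v&\text{if }|v|\le\delta\\ 1-v&\text{if }v\ge1-\delta.\end{cases}$$
To obtain it, take a triangle on $[-\eta,0]$ and a trapezoid of the same area on $[0,1]$, and round the corners. The potential $G(v)=-\int_{-\eta}^vf$ satisfies $0\le G(v)\le(v+\eta)^2/2$ and vanishes only at $-\eta$ and $1$. The function $h(v)=v+f(v)$ takes values in $[-\eta,1]$, and $0\le h'\le2$. We also set
$$g(v)=h(v)-2v,$$
so that $|g'|\le2$ and $g=0$ in $[-\delta,\delta]$.

\subsection{An ancient solution}
For functions of $(x,t)\in\R^2$, let
$$\cS_\tau\phi(\cdot,t)=e^{\tau\partial_{xx}}\phi(\cdot,t-\tau),\qquad\cM=\int\cS_\tau\,d\mu(\tau).$$
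We study the equation
\begin{equation}\label{par}
w=\cM h(w),
\end{equation}
which is an integral form of $(\partial_t-\partial_{xx})^sw=f(w)$. Let $\cX$ be the space of functions which are bounded and uniformly continuous in each set $\{t\le T\}$ and tend to $0$ as $t\to-\infty$, uniformly in $x$.

Fix $\lambda_0$ with $\lambda_0^s=9$. Then $2\cM$ has norm at most $1/5$ for the norm $\sup_{t\le T}e^{-\lambda_0t}|\phi|$. In particular, for bounded $D\ge0$,
\begin{equation}\label{comp}
D=0\ \text{ for }t\le t_0\quad\text{and}\quad D\le2\cM D\qquad\Longrightarrow\qquad D\equiv0.
\end{equation}

We define
$$\psi(x,t)=\frac\delta8\int_0^{1/2}e^{(1-\kappa^2)t}\,\frac{\sin(\kappa x)}\kappa\,d\kappa.$$
Since the sine integral is bounded by $2$, an integration by parts gives
\begin{equation}\label{si}
\Big|\int_0^{1/2}A(\kappa)\frac{\sin(\kappa x)}\kappa\,d\kappa\Big|\le2|A(\tfrac12)|+2\int_0^{1/2}|A'|.
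\end{equation}
Hence $|\psi|\le\frac\delta2e^{3t/4}$ for $t\le0$, and $\psi\in\cX$. We have $\cS_\tau\psi=e^{-\tau}\psi$, so $\psi=2\cM\psi$. In particular, $\psi$ solves \eqref{par} for $t\le0$. By the contraction principle in the weighted norm, \eqref{par} has a unique solution $w\in\cX$ with
$$w=\psi\quad\text{for }t\le0.$$
It satisfies $-\eta\le w\le1$.

The next lemma shows that $w$ separates into two phases. Its proof uses a moving layer as a barrier, in the spirit of Fife and McLeod \cite{FM}. It is essential that $K$ does not depend on $\eta$.

\begin{lem}\label{barrier}
Let $K=4\cdot6^{1/(2s)}$. There exists $C$ such that, for $t\ge C$,
$$h(w)=1\ \text{ if }x\ge C+K\sqrt t,\qquad h(w)=-\eta\ \text{ if }x\le-C-K\sqrt t.$$
\end{lem}

\begin{proof}
We prove the first statement. The second one is obtained by exchanging the roles of the two wells.

As $x\to+\infty$, $\psi\to\frac{\pi\delta}{16}e^t$. Let $w_+=w_+(t)$ be the solution of \eqref{par} equal to this limit for $t\le0$. Comparing $w_+$ with its translates by \eqref{comp}, we see that it is nondecreasing. Its limit at $+\infty$ is a positive fixed point of $h$, and hence equals $1$. By uniform continuity, and by the uniqueness given by \eqref{comp}, $w(x,t)\to w_+(t)$ as $x\to+\infty$, locally uniformly in $t$.

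Since $G'$ vanishes at both wells and $G>G(-\eta)=G(1)$ between them, \cite[Theorem 2.4]{CS2} provides an increasing solution $\varphi$ of \eqref{problem} in $\R$ with limits $-\eta$ and $1$. Let $\Theta=h(\varphi)$ and $\Theta_\tau=e^{\tau\partial_{xx}}\Theta$, so that $\varphi=\int\Theta_\tau\,d\mu(\tau)$. There is $b>0$ with $\Theta=-\eta$ in $(-\infty,-b]$ and $\Theta=1$ in $[b,\infty)$. Define
$$H(x,t)=\Theta(x-K\sqrt t)\ \text{ for }t\ge0,\qquad H=-\eta\ \text{ for }t<0.$$
We claim that, for some $T_1>0$,
\begin{equation}\label{sub}
H\le h(\cM H)\qquad\text{for }t\ge T_1.
\end{equation}

Let $\xi=x-K\sqrt t$, and assume first $|\xi|\le b$. For $\tau\le t$ we have
$$\cS_\tau H(x,t)=\Theta_\tau\big(\xi+K\sqrt t-K\sqrt{t-\tau}\big)\ge\Theta_\tau(\xi).$$
If also $\tau\ge6^{-1/s}t$, then $K(\sqrt t-\sqrt{t-\tau})\ge K\tau/(2\sqrt t)\ge2\sqrt\tau$. As $\tau\to\infty$, the difference $\Theta_\tau(\xi+2\sqrt\tau)-\Theta_\tau(\xi)$ tends to $(1+\eta)\operatorname{erf}(1)/2>(1+\eta)/4$, uniformly in $|\xi|\le b$. For $\tau>t$ we have $\cS_\tau H-\Theta_\tau\geq-(1+\eta)$. Thus, for large $t$,
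$$\cM H(x,t)-\varphi(\xi)\ge(1+\eta)\left\{\tfrac14\,\mu\big((6^{-1/s}t,t]\big)-\mu\big((t,\infty)\big)\right\}.$$
By \eqref{tail}, the quotient of these two measures tends to $5$. This proves \eqref{sub} for $|\xi|\le b$. For $\xi\le-b$ it is trivial. For $\xi\ge b$ it follows from the case $\xi=b$, since $\cM H$ is nondecreasing in $x$.

Choose $T_0>0$ with $w_+(T_0)>1-\delta$. Then choose $X$ such that $h(w)=1$ for $x\ge X-b$ and $T_0\le t\le T_0+T_1$. The function
$$D(x,t)=\big(H(x-X,t-T_0)-h(w(x,t))\big)^+$$
vanishes for $t\le T_0+T_1$. By \eqref{sub} and $h(w)=h(\cM h(w))$, it satisfies $D\le2\cM D$. Hence $D\equiv0$, and the lemma follows.
\end{proof}

\subsection{Entire solutions in high dimensions}
Fix $T>0$. For $\phi\in\cX$ and $(x,z)\in\R\times\R^N$, we write
$$\phi^N(x,z)=\phi\Big(x,\,T-\frac{|z|^2}{2N}\Big).$$

\begin{lem}\label{lln}
{\rm(i)} For $\phi\in\cX$ and $\tau>0$, we have $\|e^{\tau\Delta}\phi^N-(\cS_\tau\phi)^N\|_\infty\to0$ as $N\to\infty$.

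{\rm(ii)} There are bounded solutions of $-\Delta\psi_N=\psi_N$ in $\R^{1+N}$ such that $\|\psi_N-\psi^N\|_\infty\to0$.
\end{lem}

\begin{proof}
(i) Let $\tilde\phi=e^{\tau\partial_{xx}}\phi\in\cX$ and $q=|z|^2/(2N)$. The two functions to be compared are $\mathbb E\,\tilde\phi(x,T-Y)$ and $\tilde\phi(x,T-q-\tau)$. Here $Y=|z+\sqrt{2\tau}\,\mathcal G|^2/(2N)$, with $\mathcal G$ a standard Gaussian vector in $\R^N$. The variable $Y$ has mean $q+\tau$ and variance $(4q\tau+2\tau^2)/N$. For bounded $q$ we conclude by Chebyshev's inequality and uniform continuity. For large $q$ both functions are small, by Chebyshev's inequality and the decay of $\tilde\phi$ as $t\to-\infty$.

(ii) Let $J_N(r)$ be the mean of $\cos(r\omega_1)$ over $\omega\in S^{N-1}$, and set
$$\psi_N=\frac\delta8\int_0^{1/2}e^{(1-\kappa^2)T}J_N\big(\sqrt{1-\kappa^2}\,|z|\big)\frac{\sin(\kappa x)}\kappa\,d\kappa.$$
Then $-\Delta\psi_N=\psi_N$. The function $J_N(\sqrt N\,\cdot)$ is the Fourier transform of the probability density $\varrho_N(\xi)=c_N(1-\xi^2/N)_+^{(N-3)/2}$. By dominated convergence, $\varrho_N\to\varrho$ and $\xi\varrho_N'\to\xi\varrho'$ in $L^1(\R)$, where $\varrho$ is the standard Gaussian density. Hence $D_N(r)=J_N(r)-e^{-r^2/(2N)}$ and $rD_N'(r)$ tend to $0$ uniformly. It remains to apply \eqref{si}.
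\end{proof}

\begin{propo}\label{lift}
For large $N$, there is a solution $v_N:\R^{1+N}\to[-\eta,1]$ of \eqref{problem}, and $\|v_N-w^N\|_\infty\to0$ as $N\to\infty$.
\end{propo}

\begin{proof}
\emph{Step 1: a formula for $w$.} Cauchy's formula in $\mathbb C\setminus(-\infty,0]$ gives
$$\frac1{\lambda^s-1}-\frac1{s(\lambda-1)}=\frac{\sin(\pi s)}\pi\int_0^\infty\frac{\xi^s}{|\xi^se^{i\pi s}-1|^2}\,\frac{d\xi}{\lambda+\xi}.$$
The right-hand side is finite at $\lambda=0$, so it is the Laplace transform of a function $k\ge0$ in $L^1(0,\infty)$.

The functions $w-\psi$ and $g(w)$ vanish for $t\le0$, and they satisfy $w-\psi=\cM\{2(w-\psi)+g(w)\}$. Hence $w-\psi=\sum_{j\ge1}2^{j-1}\cM^jg(w)$. For $\lambda>1$, the measure $\sum2^{j-1}\mu^{*j}$ has Laplace transform $1/(\lambda^s-1)$, so its density is $k+e^\tau/s$. Since $\cS_\tau g(w)=0$ in $\{t\le T\}$ for $\tau\ge T$, in this set we have
\begin{equation}\label{wrep}
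w=\psi+\int_0^\infty\tilde k(\tau)\,\cS_\tau g(w)\,d\tau,\qquad\tilde k=k+\frac{e^\tau}s\chi_{(0,3T)}\in L^1.
\end{equation}
Note that $\int\tilde k\,e^{-\lambda_0\tau}d\tau\le1/8$.

\emph{Step 2: the linear elliptic problem.} Let $\mathcal Z=\R\times\{|z|^2\le2NT\}$. For $F$ bounded and supported in $\mathcal Z$, define
$$\mathcal E_NF=\frac1s\operatorname{Re}\int_{3T}^{3T+i\infty}e^\tau e^{\tau\Delta}F\,d\tau.$$
When $\operatorname{Re}\tau=3T$, the heat kernel in $x$ has $L^1$ norm $(|\tau|/3T)^{1/2}$, and the heat kernel in $z$ is bounded by $(4\pi|\tau|)^{-N/2}$. The ball $\{|z|^2\le2NT\}$ has volume at most $(4\pi eT)^{N/2}$. Therefore
$$\|e^{\tau\Delta}F\|_\infty\le\Big(\frac{|\tau|}{3T}\Big)^{1/2}\Big(\frac{eT}{|\tau|}\Big)^{N/2}\|F\|_\infty.$$
Since $e<3$, the norm of $\mathcal E_N$ in $L^\infty$ tends to $0$ as $N\to\infty$.

We claim that
\begin{equation}\label{lin}
V=\psi_N+\int_0^\infty\tilde k(\tau)e^{\tau\Delta}F\,d\tau+\mathcal E_NF\quad\text{solves}\quad V=\cR_1(2V+F).
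\end{equation}
Write $V=\Psi+\int k\,e^{\tau\Delta}F\,d\tau$. Then $s(\Psi-\psi_N)$ is the real part of the integral of $e^{\tau(\Delta+1)}F$ along a path from $0$ to $3T+i\infty$. Hence $(\Delta+1)\Psi=-F/s$ in distributions, and so
$$e^{\tau\Delta}\Psi=e^{-\tau}\Psi-\frac1s\int_0^\tau e^{\sigma-\tau}e^{\sigma\Delta}F\,d\sigma\qquad\text{for }\tau>0.$$
We integrate against $2\mu$ and use $\hat\mu(1)=1/2$. This gives $(1-2\cR_1)\Psi=\int e^{\sigma\Delta}F\,d\nu(\sigma)$, where $\nu$ is a finite measure with Laplace transform $(1-2\hat\mu(\lambda))/(s(\lambda-1))$. Consequently, $(1-2\cR_1)V$ has the same form, for a finite signed measure with Laplace transform $(1-2\hat\mu)/(\lambda^s-1)=\hat\mu$. This measure must be $\mu$, which proves \eqref{lin}.

\emph{Step 3: a contraction.} For $v\in L^\infty(\R^{1+N})$, let $\mathcal F(v)$ be the function $V$ in \eqref{lin} with $F=\chi_{\mathcal Z}\,g(v)$. Let $E=e^{\lambda_0t}\in\cX$ and $\|v\|_*=\|v/\max(1,E^N)\|_\infty$. This norm is equivalent to $\|\cdot\|_\infty$, uniformly in $N$. Since $E^N\ge1$ in $\mathcal Z$, we have $\chi_{\mathcal Z}|g(v)-g(\overline v)|\le2\|v-\overline v\|_*E^N$. By Lemma~\ref{lln}(i) and dominated convergence in $\tau$,
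$$|\mathcal F(v)-\mathcal F(\overline v)|\le2\|v-\overline v\|_*\left(\tfrac18E^N+o(1)\right)$$
uniformly in $\R^{1+N}$. Thus $\mathcal F$ is a contraction of ratio $1/2$ for large $N$.

We have $\chi_{\mathcal Z}\,g(w^N)=(g(w))^N$. Hence \eqref{wrep} and Lemma~\ref{lln} give $\|\mathcal F(w^N)-w^N\|_\infty\to0$. The fixed point $v_N$ of $\mathcal F$ therefore satisfies $\|v_N-w^N\|_\infty\to0$. Outside $\mathcal Z$ we have $|w^N|\le\delta/2$, and so $g(v_N)=0$ there for large $N$. The cut-off $\chi_{\mathcal Z}$ can then be removed, and \eqref{lin} becomes $v_N=\cR_1h(v_N)$.
\end{proof}

\subsection{The Hamiltonian of the ancient solution}
In analogy with \eqref{heat}, for bounded $\phi=\phi(x,t)$ we set
$$u^\phi(x,t,y)=\int_0^\infty\cS_\tau\phi(x,t)\,\pi_s(\tau,y)\,d\tau$$
and, whenever the integral of the second term is finite,
$$\mathcal Q[\phi](x,t)=\frac{d_s}2\int_0^\infty y^a\left\{(u^\phi_x)^2-(u^\phi_y)^2\right\}dy.$$

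\begin{lem}\label{fatou}
For every $x\in\R$ and $T>0$, the solutions of Proposition~\ref{lift} satisfy $\liminf_{N\to\infty}Q[v_N]\ge\mathcal Q[w](x,T)$ at the point $(x,0)\in\R^{1+N}$. In addition,
\begin{equation}\label{pardual}
-d_s\,y^au^w_y(x,T,y)=\int_0^\infty\cS_\tau f(w)(x,T)\,\pi_{1-s}(\tau,y)\,d\tau.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lln}(i), $e^{\tau\Delta}v_N(\cdot,0)\to\cS_\tau w(\cdot,T)$ uniformly. The first and second $x$-derivatives are bounded by $C\tau^{-1/2}$ and $C\tau^{-1}$, so the first ones also converge. Let $u_N$ be the extension of $v_N$. By \eqref{heat}, $\partial_xu_N\to u^w_x$ and $\partial_yu_N\to u^w_y$ at $z=0$, for each $y>0$. In the same way, \eqref{dual} passes to the limit and gives \eqref{pardual}.

By \eqref{heat} and \eqref{dual}, $|\partial_yu_N|\le C\min(y^{-1},y^{-a})$ with $C$ independent of $N$. We conclude using dominated convergence for $(\partial_yu_N)^2$, Fatou's lemma for $(\partial_xu_N)^2$, and $|\nabla_zu_N|^2\ge0$.
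\end{proof}

\begin{lem}\label{positive}
Let $x_*=-K-3$. If $\eta$ is small enough, depending only on $s$, there are $c,C>0$ such that, for all large $\rho$,
$$\mathcal Q[w](\rho x_*,\rho^2)\ge c\,\rho^{-2s}\qquad\text{and}\qquad G(w(\rho x_*,\rho^2))\le C\rho^{-4s}.$$
\end{lem}

\begin{proof}
\emph{Step 1: bounds.} In this step all functions are evaluated at $(x,t)=(\rho x_*,\rho^2)$. By Lemma~\ref{barrier} and Chebyshev's inequality,
$$0\le\cS_\tau h(w)+\eta\le C\min(1,\tau/\rho^2).$$
We also have $\int\min(1,\sigma/\rho^2)\,d\mu(\sigma)\le2(1-\hat\mu(\rho^{-2}))\le2\rho^{-2s}$. Since $\cS_\tau w=\int\cS_{\tau+\sigma}h(w)\,d\mu(\sigma)$, it follows that
\begin{equation}\label{small}
0\le\cS_\tau w+\eta\le C\left\{\rho^{-2s}+\min(1,\tau/\rho^2)\right\}\qquad\text{for }\tau\ge0.
\end{equation}
The case $\tau=0$ gives the bound for $G(w)$. We claim that
\begin{equation}\label{uy}
|y^au^w_y|\le C\rho^{-2s}\qquad\text{for all }y>0.
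\end{equation}
For $y\le1$, we use \eqref{pardual}, $|f(w)|\le w+\eta$, and \eqref{small}. They give the bound $C\{\rho^{-2s}+(y/\rho)^{2-2s}\}$, which suffices because $s\le1/2$. For $y\ge1$, we insert \eqref{small} in $u^w_y=\int(\cS_\tau w+\eta)\,\partial_y\pi_s\,d\tau$, and we use $\int|\partial_y\pi_s|\,d\tau=C/y$ and $|\partial_y\pi_s|\le Cy^{2s-1}\tau^{-1-s}$.

\emph{Step 2: blow-down.} Let $w_\rho(x,t)=w(\rho x,\rho^2t)$, so that $\mathcal Q[w_\rho](x_*,1)=\rho^{2s}\mathcal Q[w](\rho x_*,\rho^2)$. Every sequence $\rho\to\infty$ has a subsequence along which $w_\rho\to W$ weakly-$*$ in $L^\infty$. We have $-\eta\le W\le1$, and $W=0$ for $t<0$. By Lemma~\ref{barrier} and \eqref{par}, for $t>0$,
$$W=1\ \text{ if }x>K\sqrt t,\qquad W=-\eta\ \text{ if }x<-K\sqrt t.$$

For each $y>0$, the derivatives $u^{w_\rho}_x$ and $u^{w_\rho}_y$ at $(x_*,1,y)$ are integrals of $w_\rho$ against fixed $L^1$ kernels, so they converge to those of $u^W$. By \eqref{uy} and $\int|\partial_y\pi_s|\,d\tau=C/y$, we have $|u^{w_\rho}_y|\le C\min(y^{-a},y^{-1})$ there. As in the previous lemma,
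$$\liminf\mathcal Q[w_\rho](x_*,1)\ge\mathcal Q[W](x_*,1).$$

\emph{Step 3: positivity.} A Gaussian integration gives, for some $c_s>0$,
\begin{align*}
\int_0^\infty y^a\pi_s(\tau,y)\pi_s(\sigma,y)\,dy&=\frac{c_s}{(\tau+\sigma)^{1+s}},\\
\int_0^\infty y^a\partial_y\pi_s(\tau,y)\partial_y\pi_s(\sigma,y)\,dy&=\frac{(1+s)\,c_s}{(\tau+\sigma)^{2+s}}.
\end{align*}
For the second formula one uses $y^a(y^{2s}A)'(y^{2s}B)'=2s(y^{2s}AB)'+y^{1+2s}A'B'$. Let $m(\tau)=\cS_\tau W(x_*,1)+\eta$ and $m_x(\tau)=\partial_x\cS_\tau W(x_*,1)$. Both decay exponentially as $\tau\to0$, and
$$\mathcal Q[W](x_*,1)=\frac{c_sd_s}2\int_0^\infty\!\!\int_0^\infty\left\{\frac{m_x(\tau)m_x(\sigma)}{(\tau+\sigma)^{1+s}}-(1+s)\frac{m(\tau)m(\sigma)}{(\tau+\sigma)^{2+s}}\right\}d\tau d\sigma.$$

We have $0\le m\le2$. For $\tau>1$ we have $m=\eta$ and $m_x=0$. Hence the region $\max(\tau,\sigma)>1$ contributes at least $-C(s)\eta$ to the double integral.

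For $\tau<1$, the function $W(\cdot,1-\tau)+\eta$ is nonnegative, vanishes for $x<x_*+3$, and is at least $1$ for $x>K$. Differentiating the heat kernel, we get
$$m_x(\tau)\ge\frac3{2\tau}\,m(\tau),\qquad m(\tau)\ge m_0(\tau):=\int_{2K+3}^\infty\frac{e^{-x^2/(4\tau)}}{\sqrt{4\pi\tau}}\,dx.$$
In $(0,1)^2$ we have $9/(4\tau\sigma)\ge9/(2(\tau+\sigma))$. The double integral is therefore at least
$$3\int_0^1\!\!\int_0^1\frac{m_0(\tau)m_0(\sigma)}{(\tau+\sigma)^{2+s}}\,d\tau d\sigma-C(s)\eta.$$
The first term is positive and depends only on $s$. We choose $\eta$ so that $C(s)\eta$ is at most half of it.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Inequality \eqref{oned} is the statement $\mathcal P\ge0$ of Lemma~\ref{Pfun}. We may read \eqref{Peq} as a linear equation with locally bounded drift. Since $u$ is not constant, neither is $\mathcal P$, and the strong maximum principle gives $\mathcal P>0$ for $0<y<\infty$.

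Suppose that $\mathcal P(x,0)=0$ and $v'(x)\ne0$. Then $v(x)$ is a local minimum of $G$, so $f(v(x))=0$. Hence $y^au_y(x,y)=-\int_0^yt^au_{xx}\,dt$, and $u_y(x,y)=O(y)$. Since $u_x(x,0)\neq0$, we get $Q[v](x,y)>0$ for small $y>0$. This contradicts $\mathcal P\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Adding variables on which $v$ does not depend changes neither the equation nor $Q$, so we take $n=2$. It is enough to obtain \eqref{fail} for $y=\infty$. We show that, given any sequence $s_k\to s\in[1/2,1)$, this can be done for some $s_k$. Constant sequences then cover $[1/2,1)$, and sequences $s_k\uparrow1/2$ give the existence of $s_*$.

Take $\ell_0=\ell_0(s)$ from Lemma~\ref{double} and $\eps_k\downarrow0$. Let $v_k\to v$, $\ell$ and $\sigma$ be as in Proposition~\ref{limit}. Recall that $v$ is even in each variable. There are three cases.
\begin{itemize}
\item If $\sigma=\ell$, then $\ell=\ell_0$, and $\{v=1\}$ coincides with $E_{\ell_0}$ near $\overline x=0$.
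\item If $\sigma>\ell$, the interface meets the lower side of $R$ at a point $\overline x=(b,0)$ with $0<b<1/2$. Near it, $\{v=1\}=\{|x_2|<\sigma(x_1-b)\}$.
\item If $\sigma<\ell$, it meets the left side at a point $\overline x=(0,b)$ with $0<b<\ell/2$. Near it, $\{v=-1\}=\{\sigma|x_1|<x_2-b\}$.
\end{itemize}
In all cases $v(\overline x+\rho\,\cdot)\to\pm(2\chi_E-1)$ as $\rho\to0$, where $E$ is, up to a rotation, the set in Lemma~\ref{double} or a wedge as in Lemma~\ref{wedge}. By these lemmas, Lemma~\ref{cont}, and \eqref{scale}, $Q[v]>0$ at some point near which $v$ is a.e.\ constant. Applied to translates of $v$, Lemma~\ref{cont} shows that $Q[v]$ is continuous near that point. By the last statement of Proposition~\ref{limit}, we can thus find $x_*$ such that $Q[v](x_*)>0$ and $v_k\to\pm1$ uniformly near $x_*$.

By Lemmas~\ref{cont} and \ref{phase}, $Q[v_k](x_*)\ge c>0$ and $G(v_k(x_*))\le C\eps_k^2$ for large $k$. Let $\rho_k=\eps_k^{1/(2s_k)}$. The function $\tilde v_k=v_k(\rho_k\,\cdot)$ solves \eqref{problem} with the fraction $s_k$. At the point $x_*/\rho_k$, \eqref{scale} gives
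$$Q[\tilde v_k]\ge c\,\eps_k\qquad\text{and}\qquad G(\tilde v_k)\le C\eps_k^2.$$
Hence \eqref{fail} holds for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\eta$ as in Lemma~\ref{positive}, and let $f$, $G$, $w$ be as in section~6. By that lemma, we can fix $\rho$ so large that
$$\mathcal Q[w](\rho x_*,\rho^2)>\Lambda\,G(w(\rho x_*,\rho^2)).$$
Let $v_N$ be given by Proposition~\ref{lift} with $T=\rho^2$, and let $x_0=(\rho x_*,0)\in\R^{1+N}$. Then $G(v_N(x_0))\to G(w(\rho x_*,\rho^2))$. By Lemma~\ref{fatou}, \eqref{fail} holds for $v_N$ for all large $N$. Finally, an affine change of the unknown moves the wells to $\pm1$ and multiplies $Q$ and $G$ by the same constant.
\end{proof}

\end{document}
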